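\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ult}{\mathrm{ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\Wb}{\overline W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\head}[1]{\vskip 4ex\noindent{\sc #1}\vskip 2ex}
\newcommand{\stmt}[1]{\vskip 2ex\noindent{\sc #1.}\ }
\newcommand{\done}[1]{\hfill$\square$\ {\tiny #1}\vskip 2ex}

\begin{document}

\title{Weak covering below a Woodin cardinal without protomice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{\S1 \ \underline{Introduction}}

Call an infinite cardinal $\mu$ countably closed when no $\gamma<\mu$ has $\gamma^{\aleph_0}\geq\mu$. This paper gives a shorter proof of the following theorem of Mitchell, Schimmerling and Steel \cite{MiSchSt}.

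\stmt{Theorem 1.1}
Assume that $\Omega$ is measurable and that no inner model has a Woodin cardinal, and let $K$ be Steel's core model of height $\Omega$. Let $\kappa<\Omega$ be a cardinal of $K$ with $\card(\kappa)$ countably closed, and let $\lambda=(\kappa^+)^K$. Then $\cf(\lambda)\geq\card(\kappa)$. Hence $\cf(\lambda)=\card(\kappa)$ if $\lambda<\kappa^+$, and $\lambda=\kappa^+$ if $\kappa$ is a countably closed singular cardinal.
\vskip 2ex

The theorem descends from Jensen's covering lemma for $L$ and its extension by Dodd and Jensen \cite{DoJe}. Prikry forcing shows that full covering cannot be expected of a model with a measurable cardinal. Mitchell \cite{Mi} made the computation of successors the basis of the theory beyond that point, and Steel \cite{St1} constructed $K$ below a Woodin cardinal. After Theorem 1.1 was proved, Mitchell and Schimmerling \cite{MiSch} replaced countable closure by $\kappa\geq\aleph_2$, and Jensen and Steel \cite{JeSt} removed the measurable cardinal. Both papers build on the machinery of \cite{MiSchSt}. A recent account of that machinery is in Schimmerling and Zhang \cite{SchZh}.

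The plan of \cite{MiSchSt} is retained here. One collapses a small hull of a weasel $W$ to $\Wb$ and iterates $W$ toward $\Wb$. Following an idea of Mitchell, one shows by induction that the structures collapsing the cardinals of $\Wb$ lift to structures that $W$ absorbs. The premice $P_\alpha$, $Q_\alpha$, $S_\alpha$ below, and the use of countable closure, come from that paper. Three changes make the proof shorter.

First, the lifted structures are never shown to be sound and are never identified. It is enough that they are generated by a cardinal and finitely many further points. This removes the Dodd-squash, Dodd-solidity and class parameters.

Second, no protomouse is formed. We pass from $P_\alpha$ to $Q_\alpha$ before lifting. An identity between ultrapowers then converts trees on the $P_\alpha$ into trees on the $Q_\alpha$ with the same extenders. This replaces the enlargement construction of \cite[3.18]{MiSchSt}.

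Third, one extra ultrapower by a normal measure ensures that every extender is applied to a model with exactly the sets it measures. So special phalanxes and special trees are not needed. A single comparison lemma serves throughout, and the six induction hypotheses become two.

We assume the fine structure of \cite{MiSt} and the basic theory of $K$ from \cite{St1}, including Steel's iterability theorem for generated phalanxes. What is quoted is stated in \S2.1, and no lemma of \cite{MiSchSt} is assumed. The rest of \S2 proves the general lemmas, and \S3 proves Theorem 1.1.

\head{\S2 \ \underline{Fine Structure}}

\head{\S2.1 \ \underline{Background}}

Premice are $1$-small and indexed as in \cite{MiSt,St2}. We write $M|\xi$ for the level of $M$ of height $\xi$, and $M\|\xi$ for that level without its last extender. If $\beta$ is the largest cardinal of $M$, then $(\beta^+)^M$ means $\OR^M$. The fine structure of a type III premouse is that of its squash.

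Each premouse comes with a degree $n$ for which it is $n$-sound. Models of ZFC have degree $0$, and their ultrapower maps are fully elementary. A weasel is a premouse of height $\Omega$, and a set premouse is one of smaller height. Normal trees are maximal. A drop is a drop in model or in degree. Thick means $A_0$-thick, and iterable means $(\Omega+1)$-iterable.

A {\bf phalanx} $(\vec P,R,\alpha)$ consists of
\begin{itemize}
\item a premouse $R$ of degree $n$, and an infinite cardinal $\alpha<\rho_n(R)$ of $R$;
\item for each infinite cardinal $\beta<\alpha$ of $R$, a premouse $P_\beta$ of degree $n_\beta$ with $\beta<\rho_{n_\beta}(P_\beta)$ and $P_\beta\|(\beta^+)^{P_\beta}=R\|(\beta^+)^R$.
\end{itemize}
A tree on the phalanx starts with $R$ and uses only extenders of length $>\alpha$. It follows the rules for normal trees, except that an extender with critical point $\beta<\alpha$ is applied to $P_\beta$, at degree $n_\beta$. If every $P_\beta$ is $P$, we write $(P,R,\alpha)$.

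Assume from now on that $\Omega$ is measurable and that no inner model has a Woodin cardinal. Fix a limit cardinal $\Upsilon<\Omega$ and a soundness witness $W$ for $K|\Upsilon$.

\stmt{Fact 2.1.1}(\cite[\S\S2--5]{St1})
\begin{itemize}
\item[(a)] $W|\Upsilon=K|\Upsilon$. The weasel $W$ is iterable for finite stacks of normal trees, by choosing the unique cofinal wellfounded branch.
\item[(b)] $\Omega$ is thick in $W$. Thick classes are closed under finite intersections, and $W|\Upsilon\subseteq\Hull^W(\Gamma)$ for every thick $\Gamma$.
\item[(c)] Let $i:R\to R'$ be a map between weasels, composed of nondropping branch embeddings and ultrapowers by extenders in $V_\Omega$. If $\Omega$ is thick in $R$, then the fixed points of $i$ are thick in $R$ and $R'$.
\item[(d)] Suppose one last model of a comparison comes, without a drop, from a weasel in which $\Omega$ is thick. Then it is not a proper initial segment of the other last model. If the two are equal, they are weasels.
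\end{itemize}

\stmt{Fact 2.1.2}(\cite[\S2 and the proof of 6.14]{St1})
Let $(W,S,\alpha)$ be a phalanx. Suppose $S$ is a weasel elementarily equivalent to $W$, or a set premouse of degree $n$ with $S=\Hull^S_{n+1}(\alpha\cup q)$ for some finite $q$. Let $Z$ be a countable elementary substructure of a large $H_\theta$ containing the phalanx. If the image of the phalanx under the collapse of $Z$ is $(\omega_1+1)$-iterable, then the phalanx is iterable.
\vskip 2ex

This is the usual reflection argument. The hypothesis on $S$ is there to make cofinal wellfounded branches unique.

\stmt{Fact 2.1.3}(Steel \cite[6.9 and \S9]{St1})
Let $(\vec P,R,\alpha)$ be a phalanx. Suppose each of its models is an initial segment of the last model of a finite stack of normal trees on $W$. Suppose that, for each $\beta$, the stacks for $P_\beta$ and for $R$ use the same extenders $E$ with $\nu(E)<(\beta^+)^R$. Then the phalanx is iterable.
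\vskip 2ex

We apply this twice. In Lemma 3.4 the stacks use no such extenders. In Lemma 3.3 there are two normal trees with a common initial segment. In allowing common extenders we follow Schimmerling and Steel, who apply \cite[6.9]{St1} in that generality in the proof of \cite[Theorem 2.3]{SchSt2}.

We also need a form of the copying construction that goes back to \cite[\S6]{St1}. Say that $\beta$ is {\bf measurable in $R$} if it is the critical point of a total normal measure on the $R$-sequence.

\stmt{Lemma 2.1.4}
Let $(\vec P,R,\alpha)$ and $(\vec P^*,R^*,\sigma(\alpha))$ be phalanxes, where $\sigma:R\to R^*$ is a weak $n$-embedding. Suppose that for each $\beta<\alpha$ measurable in $R$ there is a near $n_\beta$-embedding $\sigma_\beta:P_\beta\to P^*_{\sigma(\beta)}$ with
$$\sigma_\beta(A)\cap\sigma(\beta)=\sigma(A)\quad\text{for all }A\subseteq\beta\text{ in }R.$$
If the second phalanx is iterable, so is the first.

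\stmt{Proof}
Let $E_0$ be the first extender of a tree on the first phalanx, and let $E$ be any extender of the tree with critical point $\beta<\alpha$. By the initial segment condition, the normal measure of $E$ is the last extender of a level of the model from which $E$ was taken. The largest cardinal of that level is $(\beta^+)^R\leq\alpha$. Since $\lh(E_0)>\alpha$ is a cardinal in all models after $R$, the level is a level of $R$. So $\beta$ is measurable in $R$.

Now copy as usual. If $\tau$ is the copy map on the model from which $E$ was taken, the next copy map is
$$[a,f]\mapsto\bigl[\tau(a),\ \sigma_\beta(f)\res[\sigma(\beta)]^{|a|}\bigr].$$
The map $\tau$ agrees with $\sigma$ on $R\|\alpha$. So for $A\subseteq[\beta]^{|a|}$ in $P_\beta$,
$$A\in E_a\iff\sigma_\beta(A)\cap[\sigma(\beta)]^{|a|}\in\tau(E)_{\tau(a)}.$$
This is what the proof of the Shift Lemma \cite[5.2]{MiSt} requires.
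\done{Lemma 2.1.4}

\head{\S2.2 \ \underline{Comparison with $W$}}

Let $\cT$ be a normal tree on $W$ of successor length $<\Omega$, with models $M_\eta$ and extenders $E_\eta$. Say that $\cT$ {\bf goes toward} $R$ if $M_\eta\|\lh(E_\eta)=R|\lh(E_\eta)$ for every $\eta$. That is, $\cT$ begins a comparison with $R$ in which $R$ has not moved.

Suppose this holds. Let $\beta<\beta^+$ be consecutive infinite cardinals of $R$ such that the last model $M$ of $\cT$ has $M|\beta^+=R|\beta^+$. Let $\eta=\eta(\beta)$ be least with $\beta<\nu(E_\eta)$, or the last node if there is none. Since the lengths of the extenders used are cardinals of $M$, we have $M_\eta\|\beta^+=R\|\beta^+$.

Let $P_\beta$ be the longest initial segment of $M_\eta$ with the same subsets of $\beta$ as $R$. A normal continuation of $\cT$ toward $R$ would apply an extender with critical point $\beta$ to $P_\beta$. Let $n_\beta$ be the degree at which it would do so. These objects do not change if $\cT$ is extended toward $R$.

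\stmt{Lemma 2.2.1}
\begin{itemize}
\item[(a)] If $P_\beta$ has a last extender $F$, then $\beta<\nu(F)$.
\item[(b)] Either $P_\beta$ is a set premouse equal to $\Hull_{n_\beta+1}^{P_\beta}(\beta\cup q)$ for some finite $q$, or $P_\beta=M_\eta$ is a weasel and each of its elements is $i^\cT_{0,\eta}(f)(a)$ for some $f\in W$ and $a\in[\beta]^{<\omega}$.
\end{itemize}

\stmt{Proof}
If $\nu(F)\leq\beta$, then $\lh(F)=\beta^+$, so $F$ is at the least disagreement between $M_\eta$ and $R$. Then $\eta$ is not the last node and $F=E_\eta$, contrary to the choice of $\eta$.

For (b), if passing to $P_\beta$ is a drop, then $P_\beta$ is $(n_\beta+1)$-sound with $\rho_{n_\beta+1}(P_\beta)\leq\beta$. Otherwise, use that all generators along $[0,\eta]_\cT$ are below $\beta$.
\done{Lemma 2.2.1}

\stmt{Lemma 2.2.2}
Let $R$ have degree $n$, and let $\alpha<\Upsilon$ be an infinite cardinal of $R$ below $\rho_n(R)$. Let $\cT$ go toward $R$, use only extenders of length $\leq\alpha$, and have a last model whose level of height $\alpha$ is $R|\alpha$. Suppose $(\vec P,R,\alpha)$ is iterable, with $\vec P$ as just defined. Continue $\cT$ normally by comparing against this phalanx, and let $\cT'$ be the result, with last model $M$.
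\begin{itemize}
\item[(a)] There are $N\trianglelefteq M$ and an $n$-embedding $k:R\to N$ such that $k\res\alpha$ is the identity and $N\|(\alpha^+)^N=R\|(\alpha^+)^R$.
\item[(b)] Suppose also that $R$ is a weasel and that $e:W\to R$ is elementary, with fixed points thick in both. Then $N=M$, the main branch of $\cT'$ does not drop, and its embedding agrees with $k\circ e$ on $W|\Upsilon$.
\end{itemize}

\stmt{Proof}
Let $\cU$ be the tree on the phalanx and $N$ its last model. Either $M$ is unsound or it comes from $W$ without a drop. In both cases $M$ is not a proper initial segment of $N$, so $N\trianglelefteq M$.

Define the {\it path} to $N$ as follows. If $N$ lies above $R$, it is the main branch of $\cU$. If $N$ lies above $P_\beta$, it is $[0,\eta(\beta)]_\cT$ followed by the main branch of $\cU$. Along the path, as along a branch of a normal tree, no extender moves the generators of an earlier one. For (a) we must exclude two cases: that the path drops, and that it starts at $W$ and does not drop.

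\stmt{Case 1} The path drops.

Let $C$ and $m$ be the premouse and the degree at the last drop, and let $i':C\to N$ be the $m$-embedding along the rest of the path. Put $\rho=\rho_{m+1}(C)$ and $p=p_{m+1}(C)$. Then $C$ is $(m+1)$-sound, $\crit(i')\geq\rho$, and $C$ and $N$ have the same subsets of $\rho$. So $\Th^N_{m+1}(\rho\cup i'(p))\notin N$ and $\rho_{m+1}(N)\leq\rho$. Also, $i'(p)$ is solid in $N$.

As $N$ is an $m$-sound initial segment of $M$, the parameter $r=p_{m+1}(N)$ is solid, and $\Th^N_{m+1}(\rho\cup r)\notin N$. It follows that $r\setminus\rho=i'(p)$. Otherwise the solidity witness at the largest point of difference would compute one of these two theories in $N$.

Thus $\ran(i')=\Hull^N_{m+1}(\rho\cup r)$. The theory in $N$ of $\rho_{m+1}(N)\cup r$ is therefore $r\Sigma_{m+1}$ over $C$. It is not in $C$, so $\rho_{m+1}(N)=\rho$. Hence $i'$ is the core embedding of $N$, and $N$ is not $(m+1)$-sound. So $N=M$, the main branch of $\cT'$ drops, and its embedding after the last drop is also $i':C\to M$.

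\stmt{Case 2} The path starts at $C=W$ and does not drop.

By Fact 2.1.1(d), $N=M$ is a weasel, and the main branch of $\cT'$ does not drop. The two embeddings of $W$ into $M$ have a thick class of common fixed points, so they agree on $W|\Upsilon$.
\vskip 2ex

In either case we have two sequences of extenders leading from $C$ to $M$. We show that they coincide up to and including the first extender that comes from $\cU$. Suppose they coincide as far as a model $C_1$, before that extender is used.

The two remaining embeddings of $C_1$ into $M$ fix the generators used so far. Hence they agree on $C_1$ in Case 1, and on $C_1|\Upsilon$ in Case 2. In Case 2 the next critical point on the path is below $\alpha$. So in both cases each sequence has a next extender, and these extenders $E,E'$ agree up to $\min(\nu(E),\nu(E'))$. The initial segment condition gives $E=E'$, as in the proof that comparisons terminate \cite[7.1]{MiSt}.

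Thus $\cT'$ uses an extender of $\cU$. Its length exceeds $\alpha$, so it is not used in $\cT$. It was therefore used on both sides of the comparison, which is impossible. This proves (a), with $k$ the main branch embedding of $\cU$.

For (b), Fact 2.1.1(d) applies to $N$, so $N=M$ is a weasel and the main branch of $\cT'$ does not drop. Its embedding and $k\circ e$ have a thick class of common fixed points, so they agree on $W|\Upsilon$.
\done{Lemma 2.2.2}

\head{\S2.3 \ \underline{Applying a Last Extender}}

Let $P$ be active of type II, with last extender $F$ and $\gamma=\crit(F)$. Let $Q$ have degree $m$, with $\gamma<\rho_m(Q)$ and $Q\|(\gamma^+)^Q=P\|(\gamma^+)^P$. Put
$$Q*P=\ult_m(Q,F),$$
with degree $m$ and ultrapower map $i_F$. By coherence, $P\|\OR^P$ is an initial segment of $Q*P$. Its height is a successor cardinal of $Q*P$ below $i_F(\gamma)$, and $i_F(\gamma)<\rho_m(Q*P)$.

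Part (a) of the next lemma is implicit in \cite[3.18]{MiSchSt} and is a case of Schlutzenberg's extender commutativity \cite[2.9]{Schl}. Part (b) is a form of the known relation between the Dodd projectum and $\rho_1$; compare \cite{Ze}.

\stmt{Lemma 2.3.1}
\begin{itemize}
\item[(a)] If $E$ is an extender over $P$ with $\crit(E)>\gamma$, then
$$\ult_m(Q*P,E)=Q*\ult_0(P,E).$$
The ultrapower map of $Q*P$ extends that of $P$ and commutes with the maps from $Q$.
\item[(b)] If $P=\Hull^P_1(\alpha\cup q)$ with $q$ finite and $\alpha>\gamma$, then there is a finite $s\subseteq\OR^P$ such that every ordinal of $P$ is $i_F(g)(a,s)$ for some $g\in Q$ and $a\in[\alpha]^{<\omega}$.
\end{itemize}

\stmt{Proof}
(a) The height of $P$ is regular in $Q*P$ and below its $m$th projectum. So the two ultrapowers by $E$ use the same functions into $P$, and one map extends the other. Call the larger map $i_E$.

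Let $F'$ be the last extender of $\ult_0(P,E)$. For $A\subseteq[\gamma]^k$ in $Q$,
$$\{a\in[\nu(F')]^k\mid A\in F'_a\}=i_E\bigl(i_F(A)\cap[\nu(F)]^k\bigr).$$
So $F'\res\nu(F')$ is derived from $i_E\circ i_F$. Now $\crit(E)$ is a cardinal of $P$, hence less than $\nu(F)$. So the generators of $E$, and the images under $i_E$ of those of $F$, lie below $i_E(\nu(F))=\nu(F')$. The factor map from $\ult_m(Q,F')$ to $\ult_m(Q*P,E)$ is therefore onto.

(b) We may take $q$ to be a set of ordinals containing the constants of $P$. Put $s=q\cup\{\nu(F)\}$. For $\zeta<(\gamma^+)^P$, let $F_\zeta$ be the restriction of $F\res\nu(F)$ to sets in $P\|\zeta$, and let $\xi_\zeta$ be least with $F_\zeta\in P\|\xi_\zeta$. These ordinals are cofinal in $\OR^P$ \cite[\S2]{MiSt}. Let $P^\zeta$ be the restriction of $P$, with its amenable predicate for $F$, to $P\|\xi_\zeta$.

Choose $h\in P$ mapping $\gamma$ onto $P\|\zeta$. From $i_F(h)$ and $\gamma$ one reads off the action of $i_F$ on the subsets of $[\gamma]^{<\omega}$ in $P\|\zeta$. Hence $P^\zeta$ is definable in a level of $Q*P$ from $i_F(h)$, $\gamma$ and $\nu(F)$.

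An ordinal $x$ of $P$ is the unique solution in $P$ of a $\Sigma_1$ formula with parameters in $\alpha\cup q$. It is then the unique solution in $P^\zeta$, for large $\zeta$. So $x$ is definable in that level from $i_F(h)$ and points of $\alpha\cup s$, which gives $g$.
\done{Lemma 2.3.1}

\head{\S2.4 \ \underline{Trees above a Successor Cardinal}}

The next lemma supplies the final contradiction. The use of closeness in part (b) is adapted from \cite[3.11]{MiSchSt}.

\stmt{Lemma 2.4.1}
Let $\kappa$ be an infinite cardinal of $W$ and $\lambda=(\kappa^+)^W$. Let $\cT$ be a normal tree on $W$ using only extenders of length $>\lambda$.
\begin{itemize}
\item[(a)] If $N$ is an $n$-sound initial segment of a model of $\cT$, then every subset of $\kappa$ that is $r\Sigma_{n+1}$ over $N$ in parameters belongs to $W$.
\item[(b)] Suppose $[0,\eta]_\cT$ does not drop, $t\in M^\cT_\eta$, and $\langle x_\xi\mid\xi<\kappa\rangle\in W$. Then
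$$\{(\xi,a)\in\kappa\times\kappa^{<\omega}\mid(a,t)\in i^\cT_{0,\eta}(x_\xi)\}\in W.$$
\end{itemize}

\stmt{Proof}
(a) Every model of $\cT$ has $\lambda$ as a cardinal and has the same subsets of $\kappa$ as $W$. This settles the claim for proper initial segments, and for models reached without a drop, which satisfy ZFC.

A drop in model goes to a proper level of height $>\lambda$, whose projecta are all $\geq\lambda$. By induction, using the preservation of projecta along branches, a model $M$ of degree $m$ reached after a drop has $\rho_{m+1}(M)\geq\lambda$. Such an $M$ is not $(m+1)$-sound. So if $N=M$, then $n\leq m$ and the set belongs to $M$.

(b) We use induction on $\eta$, for all $t$ and all sequences at once. Only the first extender on a branch can have critical point below $\lambda$, so limit stages are immediate. At a successor stage, let $M^\cT_\eta=\ult(M^\cT_\zeta,E)$ and $t=i_E(h)(b)$.

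Suppose $\crit(E)\geq\kappa$. Then $(a,t)\in i_{0,\eta}(x_\xi)$ if and only if
$$\{u\mid(a,h(u))\in i_{0,\zeta}(x_\xi)\}\in E_b.$$
By closeness \cite[6.1.5]{MiSt}, $E_b\in M^\cT_\zeta$. So the condition has the form $(a,(h,E_b))\in i_{0,\zeta}(x'_\xi)$, for a sequence $\langle x'_\xi\mid\xi<\kappa\rangle$ in $W$. The induction hypothesis applies.

Suppose $\crit(E)<\kappa$. Then $\zeta=0$, and \L o\'s's theorem computes our set from $h$, $\langle x_\xi\mid\xi<\kappa\rangle$ and $E\res(\kappa\cup b)$. The last of these is coded by a subset of $\kappa$ that is $\Sigma_1$ over the level whose last extender is $E$. It belongs to $W$ by (a).
\done{Lemma 2.4.1}

\head{\S3 \ \underline{Proof of the Weak Covering Property}}

Let $\kappa$ and $\lambda$ be as in Theorem 1.1, and suppose that $\cf(\lambda)<\card(\kappa)$. Take $\Upsilon>\lambda$ in \S2.1, so that $\lambda=(\kappa^+)^W$.

Since $\cf(\lambda)^{\aleph_0}<\card(\kappa)$, there is $X\prec H_{(2^\Omega)^+}$ such that
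$$W,\kappa,\lambda\in X,\qquad{}^\omega X\subseteq X,\qquad\card(X)<\card(\kappa),\qquad\sup(X\cap\lambda)=\lambda.$$
Let $\pi$ invert the transitive collapse of $X$. Put $\Wb=\pi^{-1}(W)$ and $\bar\kappa=\pi^{-1}(\kappa)$, so that $\bar\kappa<\kappa$. Below, $\alpha,\beta,\gamma$ range over the infinite cardinals of $\Wb$ that are $\leq\bar\kappa$, and $\alpha^+$ means $(\alpha^+)^{\Wb}$.

Let $\cT$ be the longest tree going toward $\Wb$. Call $\alpha$ {\bf reached} if the last model of $\cT$ agrees with $\Wb$ below $\alpha^+$. That model is then passive at $\alpha^+$, or else $\cT$ could be continued. So \S2.2 defines $\eta(\alpha)$, $P_\alpha$ and $n_\alpha$.

Call a reached $\alpha$ {\bf exceptional} if $n_\alpha=0$, $P_\alpha$ is active of type II, and the critical point of its last extender is below $\alpha$. Write $\alpha^-$ for that critical point; it is a cardinal of $\Wb$. These are the $P_\alpha$ whose lifts by $\pi$ might not be premice. Define by recursion
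$$Q_\alpha=\begin{cases}Q_{\alpha^-}*P_\alpha&\text{if $\alpha$ is exceptional,}\\P_\alpha&\text{otherwise,}\end{cases}$$
and let $m_\alpha$ be the degree of $Q_\alpha$.

We shall use one identity twice. Let $\beta$ be exceptional. Let $R$ be a type II premouse whose last extender $F$ has critical point $\beta$, with $R\|(\beta^+)^R=\Wb\|\beta^+$. By Lemma 2.3.1(a),
\begin{equation}
Q_{\beta^-}*\ult_0(P_\beta,F)=Q_\beta*R.\tag{$\dagger$}
\end{equation}

\stmt{Lemma 3.1}
Let $\alpha$ be reached.
\begin{itemize}
\item[(a)] $Q_\alpha$ is an initial segment of the last model of a normal tree on $W$ that extends $\cT\res(\eta(\alpha)+1)$.
\item[(b)] $Q_\alpha\|(\alpha^+)^{Q_\alpha}=\Wb\|\alpha^+$ and $\alpha<\rho_{m_\alpha}(Q_\alpha)$. If $m_\alpha=0$ and $Q_\alpha$ is active of type I or II, then its last extender has critical point $\geq\alpha$.
\item[(c)] There is a finite $q$ for which one of the following holds.
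\begin{itemize}
\item[--] $Q_\alpha$ is a set premouse equal to $\Hull^{Q_\alpha}_{m_\alpha+1}(\alpha\cup q)$.
\item[--] $Q_\alpha$ is a weasel, there is $e_\alpha:W\to Q_\alpha$ as in Fact 2.1.1(c), $q\subseteq e_\alpha(\alpha)$, and every element of $Q_\alpha$ is $e_\alpha(f)(a,q)$ for some $f\in W$ and $a\in\alpha^{<\omega}$.
\end{itemize}
\end{itemize}

\stmt{Proof}
If $\alpha$ is not exceptional, this follows from Lemma 2.2.1. Otherwise let $\alpha_0=\alpha$ and $\alpha_{i+1}=\alpha_i^-$, stopping at the first $\alpha_k$ that is not exceptional. Put $R_0=P_\alpha$, and let $R_{i+1}$ be the ultrapower of $P_{\alpha_{i+1}}$ by the last extender of $R_i$.

That extender has critical point $\alpha_{i+1}$, and the lengths increase. So these ultrapowers continue $\cT\res(\eta(\alpha)+1)$ as a normal tree. By $(\dagger)$, $Q_{\alpha_{i+1}}*R_i$ is the same for all $i<k$. For $i=0$ it is $Q_\alpha$, and for $i=k-1$ it is $R_k$. This proves (a).

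Parts (b) and (c) follow by induction. Let $F$ be the last extender of $P_\alpha$. For (b), $P_\alpha\|\OR^{P_\alpha}$ is a cardinal initial segment of $Q_\alpha$, and $i_F(\alpha^-)>\alpha$. For (c), Lemma 2.3.1(b) shows that $Q_\alpha$ is generated by $\ran(i_F)\cup\alpha\cup s$, for a finite $s\subseteq i_F(\alpha^-)$. Take $q=s\cup i_F(q')$, where $q'$ works for $\alpha^-$. In the weasel case take $e_\alpha=i_F\circ e_{\alpha^-}$.
\done{Lemma 3.1}

For reached $\alpha$, let $\pi_\alpha:Q_\alpha\to S_\alpha$ be the ultrapower of degree $m_\alpha$ by the extender of length $\pi(\alpha)$ derived from $\pi$. Its elements are the classes $[a,f]$, where $a\in[\pi(\alpha)]^{<\omega}$ and $f$ is a function on $[\alpha]^{|a|}$ of the kind allowed at degree $m_\alpha$. A set $A$ is large for $a$ when $a\in\pi(A)$. Put $\Lambda_\alpha=\sup\pi[\alpha^+]$.

\stmt{Lemma 3.2}
Suppose $S_\alpha$ is wellfounded. Then it is a premouse, $\pi_\alpha$ is an $m_\alpha$-embedding extending $\pi\res(\Wb\|\alpha^+)$, and
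$$S_\alpha\|(\pi(\alpha)^+)^{S_\alpha}=W\|\Lambda_\alpha.$$
Moreover, there is a finite $q$ for which one of the following holds.
\begin{itemize}
\item $S_\alpha$ is a set premouse equal to $\Hull^{S_\alpha}_{m_\alpha+1}(\pi(\alpha)\cup q)$.
\item $S_\alpha$ is a weasel, $e=\pi_\alpha\circ e_\alpha$ has thick fixed points, $q\subseteq e(\alpha)$, and every element of $S_\alpha$ is $e(f)(a,q)$ for some $f\in W$ and $a\in\pi(\alpha)^{<\omega}$.
\end{itemize}

\stmt{Proof}
\L o\'s's theorem shows that $\pi_\alpha$ is an $m_\alpha$-embedding. The functions from $[\alpha]^k$ into $\alpha^+$ used in the ultrapower are bounded and lie in $\Wb$. Identifying $[a,f]$ with $\pi(f)(a)$ for these gives the agreement with $\pi$ and with $W$.

Such an ultrapower preserves being a premouse, as in \cite[\S\S2--4]{MiSt}, with one possible exception. At degree $0$, a last extender of type I or II must still measure every subset of its critical point. This holds if $\pi_\alpha$ is continuous at the successor of that critical point. By Lemma 3.1(b), the successor is a regular cardinal of $Q_\alpha$ above $\alpha$, so $\pi_\alpha$ is continuous there.

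The last assertion follows from Lemma 3.1(c), since $[a,f]=\pi_\alpha(f)(a)$.
\done{Lemma 3.2}

When every $\beta<\alpha$ is reached, put
$$\Phi_\alpha=(\langle P_\beta\mid\beta<\alpha\rangle,\Wb,\alpha)\quad\text{and}\quad\Psi_\alpha=(\langle Q_\beta\mid\beta<\alpha\rangle,\Wb,\alpha).$$
Here are the induction hypotheses.

\vskip 2ex
{\bf (1)$_\alpha$} \ Every $\beta<\alpha$ is reached, and $\Phi_\alpha$ is iterable.

\vskip 1ex
{\bf (2)$_\alpha$} \ $\alpha$ is reached, $S_\alpha$ is wellfounded, and $(W,S_\alpha,\pi(\alpha))$ is iterable.

\stmt{Lemma 3.3}
(1)$_\alpha$ implies (2)$_\alpha$.

\stmt{Lemma 3.4}
If (2)$_\beta$ holds for all $\beta<\alpha$, then $\Psi_\alpha$ is iterable.

\stmt{Lemma 3.5}
If every $\beta<\alpha$ is reached and $\Psi_\alpha$ is iterable, then $\Phi_\alpha$ is iterable.
\vskip 2ex

By induction, these give (2)$_\alpha$ for every $\alpha\leq\bar\kappa$. We derive the theorem from this before proving the three lemmas.

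\stmt{Proof of Theorem 1.1}
Let $S=S_{\bar\kappa}$ and $m=m_{\bar\kappa}$. Since $X\cap\lambda$ is cofinal in $\lambda$, we have $(\kappa^+)^S=\lambda$ and $S\|\lambda=W\|\lambda$. Apply Lemma 2.2.2 to $(W,S,\kappa)$, starting from the trivial tree. We get a normal tree $\cT'$ on $W$ and an $m$-embedding $k$ of $S$ into an initial segment $N$ of its last model, with $k\res\kappa$ the identity. As $W$ is passive at $\lambda$, every extender of $\cT'$ has length $>\lambda$. Let $q$ be as in Lemma 3.2.

Suppose $S$ is a set premouse. Since $S=\Hull^S_{m+1}(\kappa\cup q)$, the subset of $\kappa$ coding $\Th^S_{m+1}(\kappa\cup q)$ is not in $S$. But it is $r\Sigma_{m+1}$ over $N$ in the parameter $k(q)$. By Lemma 2.4.1(a) it is in $W$, hence in $W\|\lambda\subseteq S$. This is a contradiction.

Suppose $S$ is a weasel, with $e:W\to S$ as in Lemma 3.2. Every $\xi<\lambda$ is $e(f)(a,q)$ for some $a\in\kappa^{<\omega}$. Here $\kappa\cup q\subseteq e(\bar\kappa)$ and $\lambda\leq e((\bar\kappa^+)^W)$. So we may take $f$ to map tuples from $\bar\kappa$ into $(\bar\kappa^+)^W$. Since $\bar\kappa<\kappa$, such an $f$ belongs to $W|\kappa$.

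By Lemma 2.2.2(b), the main branch of $\cT'$ does not drop, and its embedding $i$ agrees with $k\circ e$ on $W|\kappa$. With $t=k(q)$, this gives
$$i(f)(a,t)=k(e(f)(a,q)).$$
Consider the pairs $(f,a)\in(W|\kappa)\times\kappa^{<\omega}$ for which $i(f)(a,t)$ is an ordinal, ordered by that ordinal. This is a prewellordering of length at least $\lambda$. It belongs to $W$ by Lemma 2.4.1(b), and its field has size at most $\kappa$ in $W$. This contradicts $\lambda=(\kappa^+)^W$.

So $\cf(\lambda)\geq\card(\kappa)$. If $\lambda<\kappa^+$, then also $\cf(\lambda)\leq\card(\kappa)$. Equality is impossible when $\kappa$ is a singular cardinal, so in that case $\lambda=\kappa^+$.
\done{Theorem 1.1}

\stmt{Proof of 3.3}
Since every $\beta<\alpha$ is reached, the last model of $\cT$ agrees with $\Wb$ below $\alpha$. It is passive at $\alpha$, or else $\cT$ could be continued. Let $\cT_0$ be the part of $\cT$ using extenders of length $\leq\alpha$.

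Apply Lemma 2.2.2 to $\cT_0$ and $\Phi_\alpha$. We get a normal tree $\cT'$ extending $\cT_0$, an initial segment $N$ of its last model, and an elementary $k:\Wb\to N$ that is the identity on $\alpha$, with $N\|(\alpha^+)^N=\Wb\|\alpha^+$. The part of $\cT'$ using extenders of length $<\alpha^+$ therefore goes toward $\Wb$. So it is an initial segment of $\cT$, and $\alpha$ is reached.

Both $\cT'$ and the tree of Lemma 3.1(a) extend $\cT_0$, and their further extenders $E$ have $\nu(E)\geq\alpha$. By Fact 2.1.3, $(N,Q_\alpha,\alpha)$ is iterable. Copying by $k$ and the identity shows that $(\Wb,Q_\alpha,\alpha)$ is iterable.

Let $Z$ be a countable elementary substructure of a large $H_\theta$ containing all the objects above.

\stmt{Claim}
There is an elementary $\varphi_0:Z\cap W\to\Wb$ such that $\varphi_0(\pi(x))=x$ for all $x\in Z\cap\Wb$.

\stmt{Proof}
Let $\psi:W'\to W$ invert the collapse of $Z\cap W$. Let $\psi_0$ be the restriction of $\psi$ to the points it sends into $X$. By countable closure, $W'$ and $\psi_0$ are in $X$. By elementarity, some elementary $\psi_1:W'\to W$ extending $\psi_0$ is in $X$. Its range is countable, hence contained in $X$. Take $\varphi_0=\pi^{-1}\circ\psi_1\circ\psi^{-1}$.
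\done{Claim}

For $a,f\in Z$, define $\varphi_1([a,f])=f(\varphi_0(a))$. If $A\in Z\cap\Wb$, then $a\in\pi(A)$ if and only if $\varphi_0(a)\in A$. So by \L o\'s's theorem, $\varphi_1:Z\cap S_\alpha\to Q_\alpha$ is well defined and $r\Sigma_{m_\alpha}$-elementary. In particular, $S_\alpha$ is wellfounded.

On $Z\cap\ran(\pi_\alpha)$ the map $\varphi_1$ inverts $\pi_\alpha$, so it is a weak $m_\alpha$-embedding. It agrees with $\varphi_0$ on $Z\cap(W\|\Lambda_\alpha)$, because both send $\pi(f)(a)$ to $f(\varphi_0(a))$. Thus trees on the collapse of $(W,S_\alpha,\pi(\alpha))$ copy to trees on $(\Wb,Q_\alpha,\alpha)$. Fact 2.1.2 now gives (2)$_\alpha$.
\done{Lemma 3.3}

\stmt{Proof of 3.4}
Fix $\beta<\alpha$ measurable in $\Wb$. By (2)$_\beta$ and Lemma 2.2.2, there is a normal tree $\cT_\beta$ on $W$, using only extenders of length $\geq\Lambda_\beta$, and an $m_\beta$-embedding $k_\beta$ of $S_\beta$ into an initial segment of its last model, with $k_\beta\res\pi(\beta)$ the identity.

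This initial segment may lack some of the subsets of $\pi(\beta)$ in $W$. To restore them, let $D$ be a total normal measure on $\pi(\beta)$ on the $W$-sequence. Copy $\cT_\beta$ to $\ult(W,D)$ by the ultrapower map $i_D$, and let $c$ be the last copy map. It is a near embedding \cite[1.3]{SchSt1} with critical point $\pi(\beta)$. So
$$\sigma_\beta=c\circ k_\beta\circ\pi_\beta:Q_\beta\to N_\beta$$
is a near $m_\beta$-embedding, where $N_\beta$ is the corresponding initial segment of the last model of the copied tree. Since $c\circ k_\beta$ fixes the ordinals below $\pi(\beta)$,
$$\sigma_\beta(A)\cap\pi(\beta)=\pi(A)\quad\text{for all }A\subseteq\beta\text{ in }\Wb.$$

The copied extenders have length at least $i_D(\Lambda_\beta)$, and $i_D(\pi(\beta))$ is a cardinal of $N_\beta$. Hence $N_\beta$ and $W$ have the same successor of $\pi(\beta)$ and agree below it. Also, $N_\beta$ comes from a stack of two normal trees on $W$ whose extenders $E$ all have $\nu(E)\geq(\pi(\beta)^+)^W$.

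Form the phalanx $(\vec P^*,W,\pi(\alpha))$ with $P^*_{\pi(\beta)}=N_\beta$ for these $\beta$, and with $W$ at all other places. It is iterable by Fact 2.1.3. Apply Lemma 2.1.4 with $\sigma=\pi\res\Wb$.
\done{Lemma 3.4}

\stmt{Proof of 3.5}
Given a tree $\cU$ on $\Phi_\alpha$, we build a padded tree $\cV$ on $\Psi_\alpha$ alongside it, and obtain the branches of $\cU$ from those chosen for $\cV$. Write $M_\xi$ and $E_\xi$ for the models and extenders of $\cU$.

Call a node $\xi$ {\it exceptional} if $M_\xi$ lies above $P_\beta$ for an exceptional $\beta$, with no drop in between. Then $M_\xi$ has degree $0$ and type II, and its last extender has critical point $\beta^-$. In this case put
$$M_\xi^\dagger=Q_{\beta^-}*M_\xi.$$
For all other nodes put $M_\xi^\dagger=M_\xi$. Call $\xi$ {\it idle} if it is exceptional and $E_\xi$ is the last extender of $M_\xi$.

The tree $\cV$ pads at idle nodes and uses $E_\xi$ at the others. We check by induction that its $\xi$th model is $M^\dagger_\xi$. As $M_\xi\|\OR^{M_\xi}$ is an initial segment of $M^\dagger_\xi$, this also shows that $M_\xi$ is wellfounded.

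\stmt{Case 1} $\xi$ is idle.

Say $M_\xi$ lies above $P_\beta$, and let $\gamma=\beta^-$. Then $\cU$ applies $E_\xi$ to $P_\gamma$. If $\gamma$ is not exceptional, then $M_{\xi+1}=Q_\gamma*M_\xi=M_\xi^\dagger$. If $\gamma$ is exceptional, then $(\dagger)$ gives
$$M^\dagger_{\xi+1}=Q_{\gamma^-}*\ult_0(P_\gamma,E_\xi)=Q_\gamma*M_\xi=M^\dagger_\xi.$$
The degree is $m_\gamma=m_\beta$ in both situations. We count $\xi$ as the $\cV$-predecessor of $\xi+1$. Note that the index of the base model below the node in $\cU$ has decreased from $\beta$ to $\gamma$. In particular, only finitely many consecutive nodes can be idle.

\stmt{Case 2} $\xi$ is not idle.

Then $E_\xi$ is on the $M^\dagger_\xi$-sequence. If $\cU$ applies it to $P_\beta$, then $\cV$ applies it to $Q_\beta$. The result is $M^\dagger_{\xi+1}$, trivially if $\beta$ is not exceptional, and by Lemma 2.3.1(a) if it is.

Otherwise let $\zeta$ be the $\cU$-predecessor of $\xi+1$. The rules for $\cV$ return to the first node $\geq\zeta$ that is not idle. By Case 1 its model is $M^\dagger_\zeta$, so we count $\zeta$ as the $\cV$-predecessor too.

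If $\zeta$ is not exceptional, or if $\cU$ drops to a proper initial segment of $M_\zeta$, then the two trees form the same ultrapower. If $\zeta$ is exceptional and $\cU$ does not drop, then neither does $\cV$, since $\OR^{M_\zeta}$ is a cardinal of $M^\dagger_\zeta$ below the projectum of its degree. Lemma 2.3.1(a) again gives $M^\dagger_{\xi+1}$, and the map in $\cV$ extends the map in $\cU$.

\stmt{Case 3} Limit stages.

Let $c$ be the cofinal branch chosen for $\cV$. Along $c$, the base model below the node in $\cU$ changes only at padding steps, where its index decreases. So $c$ has finitely many padding steps, and a tail of $c$ determines a cofinal branch $b$ of $\cU$. On this tail the two trees drop at the same places.

If the nodes of $b$ are eventually not exceptional, then the two direct limits are equal. Otherwise all nodes of $b$ are exceptional, above some fixed $P_\beta$. The maps of $\cV$ along the tail then extend those of $\cU$ and commute with the maps from $Q_{\beta^-}$. Hence the direct limit along $c$ is $Q_{\beta^-}*M^\cU_b$. In either situation $M^\cU_b$ is wellfounded, and choosing $b$ continues the induction.
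\done{Lemma 3.5}

\end{document}
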